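\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large {\bf A short proof of a common refinement of\\[1mm] Euler's theorem and the lecture hall theorem}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 4mm

\noindent {\bf Abstract.} Euler's theorem on odd and distinct parts has a finite form, the lecture hall theorem. Wang and Zhang recently refined both by an identity that matches five pairs of statistics. Most of their proof is spent on one pair, the largest part and the lecture hall length. We give a short, self-contained bijective proof of the full identity. The frequencies of an odd partition are read one at a time, and each prescribes a step of box-ball type on distinct partitions. This step moves every odd indexed part one place to the right without changing its distance to its nearest neighbour, which forces the lecture hall length to grow by exactly one. The resulting bijection turns out to be that of Wang and Zhang, and the same observation proves their conjecture on the frequency of the largest part.

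\section{Introduction}

By a partition we mean a weakly decreasing sequence $\lambda=(\lambda_1,\lambda_2,\ldots)$ of nonnegative integers with finitely many nonzero terms. The nonzero terms are its parts. We write $|\lambda|$ for their sum, $\ell(\lambda)$ for their number and $g(\lambda)$ for the largest of them. Exponents record frequencies, so that $(5^2,1^3)=(5,5,1,1,1)$. Let $\mathcal{O}$ be the set of odd partitions, those with no even part, and let $\mathcal{D}$ be the set of distinct partitions, those with no repeated part. Our starting point is a theorem of Euler \cite{Euler}.

\begin{theorem}\label{thmEuler}
For every $n$, the sets $\mathcal{O}$ and $\mathcal{D}$ contain equally many partitions of $n$.
\end{theorem}

Each of the two classical bijections proves more. Sylvester's \cite{Syl} sends the length of an odd partition to the alternating sum
\[\ell_a(\pi)=\pi_1-\pi_2+\pi_3-\pi_4+\cdots\]
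of a distinct partition; see Bessenrodt \cite{Bes}. Glaisher's \cite{Gla} sends the number of part sizes of odd frequency to the number of odd parts. Chen, Gao, Ji and Li \cite{CGJL} combined these two refinements.

The counterpart of $\ell(\pi)$ was found by Li, Wang and Xu (see \cite[Theorem 1.4]{WZ}). If $t$ is the largest part of $\lambda\in\mathcal{O}$, the parts equal to $t$ or $t-2$ make up the first block of $\lambda$, and the later blocks are cut in the same way from what remains. A block has weight $1$ if its largest part is $1$, and weight $2$ otherwise. The total weight is the block odd index $b_o(\lambda)$. Thus $(11^4,5^3,3,1^5)$ has blocks $(11^4)$, $(5^3,3)$, $(1^5)$ and block odd index $5$.

Glaisher's statistics can also be split in two (see \cite[Theorem 1.5]{WZ}). For $a\in\{1,3\}$, let $o_{a,4}(\lambda)$ count the integers congruent to $a$ modulo $4$ whose frequency in $\lambda$ is odd. Let $n_{o,o}(\pi)$ count the odd numbers among $\pi_1,\pi_3,\ldots$, and let $n_{o,e}(\pi)$ count those among $\pi_2,\pi_4,\ldots$.

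In another direction, Bousquet-M\'elou and Eriksson \cite{BE1} discovered what corresponds to a bound on the odd parts. Call $\pi$ a lecture hall partition of length $N$ if $\ell(\pi)\leq N$ and
\[\frac{\pi_1}{N}\geq\frac{\pi_2}{N-1}\geq\cdots\geq\frac{\pi_N}{1}.\]

\begin{theorem}\label{thmLH}
There are as many lecture hall partitions of $n$ of length $N$ as there are partitions of $n$ with parts in $\{1,3,\ldots,2N-1\}$.
\end{theorem}

Wang and Zhang \cite{WZ} define the lecture hall length $\ell_h(\pi)$ of $\pi\in\mathcal{D}$ as the least $N$ for which $\pi$ is a lecture hall partition of length $N$. Their main result \cite[Theorem 1.8]{WZ} contains all of the above.

\begin{theorem}\label{thmmain}
With the empty partition contributing $1$ to each side,
\begin{align*}
&\sum_{\lambda\in\mathcal{O}}x^{\ell(\lambda)}y_1^{o_{1,4}(\lambda)}y_2^{o_{3,4}(\lambda)}z^{b_o(\lambda)}
w^{(g(\lambda)+1)/2}q^{|\lambda|}\\
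&\qquad\qquad=\sum_{\pi\in\mathcal{D}}x^{\ell_a(\pi)}y_1^{n_{o,o}(\pi)}y_2^{n_{o,e}(\pi)}z^{\ell(\pi)}w^{\ell_h(\pi)}q^{|\pi|}.
\end{align*}
\end{theorem}

The proof in \cite{WZ}, the only earlier one we know of, builds $\pi$ from $\lambda$ one column at a time. The lecture hall length is hard to follow through that process. It takes Sections 4--7 of \cite{WZ}, which develop a theory of chains in odd partitions and then prove an upper and a lower bound separately.

We instead build $\pi$ by reading one frequency of $\lambda$ at a time. Every statistic then changes in a simple way at each step, and the lecture hall length is controlled by a single identity between two minima (Lemma \ref{lemkey}). No earlier result is assumed; in particular, Theorems \ref{thmEuler} and \ref{thmLH} are proved along the way.

\begin{remark}
Two ingredients are borrowed. The plan of the recursion, in which the odd indexed parts become the even indexed parts and the others are recomputed, is that of Bousquet-M\'elou and Eriksson \cite{BE2}; see also \cite[Section 5]{Sav}. Their rule for the new parts depends on $N$ and does not respect the statistics above: for $N=3$ it matches $(3^2)$ with $(3,2,1)$. The rule used here is the time evolution of the box-ball system of Takahashi and Satsuma \cite{TS}, run with a carrier \cite{TM} that is loaded at the start, and written in the ultradiscrete Toda form (see \cite{IKT}).
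\end{remark}

Section \ref{secmap} constructs the bijection. Section \ref{secsta} matches the size and four of the five statistics, and Section \ref{seclh} matches the fifth, which completes the proof of Theorem \ref{thmmain}. Section \ref{seccr} is not needed for that proof. There we identify our bijection with the one in \cite{WZ} and prove \cite[Conjecture 8.2]{WZ}.

\section{Bijection}\label{secmap}

For $\lambda\in\mathcal{O}$ and an integer $f\geq0$, let $\alpha_f(\lambda)$ be obtained by adding $2$ to every part of $\lambda$ and then appending $f$ parts equal to $1$. Every odd partition equals $\alpha_f(\lambda)$ for exactly one pair $(\lambda,f)$. We construct an operation $\beta_f$ that plays the same role for $\mathcal{D}$.

For any partition $\pi$, put $\pi_0=\infty$ and
\[d_i(\pi)=\pi_i-\pi_{i+1}\quad(i\geq0),\qquad \delta_i(\pi)=\min\{d_{i-1}(\pi),d_i(\pi)\}\quad(i\geq1).\]
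Thus $\delta_i(\pi)$ is the distance from $\pi_i$ to its nearest neighbour.

Given partitions $\pi,\mu$ and an integer $f\geq0$, write $\pi\xrightarrow{f}\mu$ if there are integers $c_0,c_1,\ldots$, called carries, such that $c_j=f$ for all large $j$ and
\begin{align}
\mu_{2j}&=\pi_{2j-1} &&(j\geq1),\label{R1}\\
c_{j-1}+d_{2j-1}(\mu)&=c_j+d_{2j-1}(\pi) &&(j\geq1),\label{R2}\\
\min\{c_j,\ \pi_{2j}-\mu_{2j+1}\}&=0 &&(j\geq0).\label{R3}
\end{align}
By \eqref{R3}, the carries are nonnegative and $c_0=0$.

In the presence of \eqref{R1} and \eqref{R2}, condition \eqref{R3} can be rewritten in two ways. For $j\geq1$, add $d_{2j-1}(\mu)$ to both sides of its instance $j-1$, or add $d_{2j-1}(\pi)$ to both sides of its instance $j$. These instances become, respectively,
\begin{align}
d_{2j-1}(\mu)&=\min\{c_j+d_{2j-1}(\pi),\ d_{2j-2}(\pi)\},\label{F}\\
d_{2j-1}(\pi)&=\min\{c_{j-1}+d_{2j-1}(\mu),\ d_{2j}(\mu)\}.\label{B}
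\end{align}
So \eqref{R3} may be replaced by \eqref{F} for all $j\geq1$, or by $c_0=0$ together with \eqref{B} for all $j\geq1$.

\begin{lemma}\label{lembij}
Each pair $(\pi,f)$ satisfies $\pi\xrightarrow{f}\mu$ for exactly one partition $\mu$, and each partition $\mu$ arises from exactly one pair. Moreover, $c_j=f$ whenever $\pi_{2j}=0$, and
\begin{equation}\label{inter}
\pi_i\leq\mu_i\leq\pi_{i-1}\qquad(i\geq1).
\end{equation}
\end{lemma}

\begin{proof}
Let $(\pi,f)$ be given. Equation \eqref{R1} fixes the terms $\mu_{2j}$. From $c_j\geq0$ we obtain $d_{2j-1}(\mu)$ by \eqref{F}, and then $c_{j-1}\geq0$ by \eqref{R2}. As long as $\pi_{2j-2}=0$, this gives $d_{2j-1}(\mu)=0$ and $c_{j-1}=c_j$. Working downwards from large $j$, we therefore find a unique solution, and it has $c_j=f$ whenever $\pi_{2j}=0$. By \eqref{F} we have $0\leq d_{2j-1}(\mu)\leq d_{2j-2}(\pi)$, which is \eqref{inter} for odd $i$. For even $i$, \eqref{inter} follows from \eqref{R1}. In particular, $\mu$ is a partition.

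Now let $\mu$ be given. Equation \eqref{R1} fixes the terms $\pi_{2j-1}$. Start with $c_0=0$. From $c_{j-1}\geq0$ we obtain $d_{2j-1}(\pi)$ by \eqref{B}, and then $c_j\geq0$ by \eqref{R2}. Once $\mu_{2j-1}=0$, this gives $d_{2j-1}(\pi)=0$ and $c_j=c_{j-1}$, so the carries settle at a value $f\geq0$. By \eqref{B} we have $0\leq d_{2j-1}(\pi)\leq d_{2j}(\mu)$. Hence $\pi_{2j-1}\geq\pi_{2j}\geq\mu_{2j+1}\geq\mu_{2j+2}=\pi_{2j+1}$, and $\pi$ is a partition.
\end{proof}

From now on we write $\mu=\beta_f(\pi)$ for $\pi\xrightarrow{f}\mu$. Note that $\beta_0(\emptyset)=\emptyset$, and $\beta_f(\emptyset)=(f)$ for $f>0$.

\begin{remark}
The following picture explains the equations, although no proof relies on it. For $\pi\in\mathcal{D}$, take boxes $1,2,3,\ldots$ and put a ball in box $m$ when $\pi_{2j}<m\leq\pi_{2j-1}$ for some $j\geq1$. A carrier holding $f$ balls visits the boxes in order. It picks up each ball it meets, and drops a ball in each empty box if it has one to drop. The outcome is the configuration of $\beta_f(\pi)$, and $c_j$ is the load on arrival at box $\pi_{2j}+1$.
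\end{remark}

The term $\pi_{2j-1}=\mu_{2j}$ usually has different neighbours in $\pi$ and in $\mu$. The key point is that its distance to the nearer one is the same.

\begin{lemma}\label{lemkey}
If $\mu=\beta_f(\pi)$, then $\delta_{2j}(\mu)=\delta_{2j-1}(\pi)$ for all $j\geq1$.
\end{lemma}

\begin{proof}
Since the carries are nonnegative, $\min\{d_{2j-1}(\pi),d_{2j-1}(\mu)\}$ equals $\delta_{2j-1}(\pi)$ by \eqref{F}, and equals $\delta_{2j}(\mu)$ by \eqref{B}.
\end{proof}

\begin{corollary}\label{cordist}
We have $\pi\in\mathcal{D}$ if and only if $\beta_f(\pi)\in\mathcal{D}$.
\end{corollary}

\begin{proof}
Of two adjacent equal parts, one has odd index and the other even index. So $\pi$ has a repeated part exactly when $\delta_{2j-1}(\pi)=0<\pi_{2j-1}$ for some $j$, and $\mu=\beta_f(\pi)$ has one exactly when $\delta_{2j}(\mu)=0<\mu_{2j}$ for some $j$. These conditions agree by \eqref{R1} and Lemma \ref{lemkey}.
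\end{proof}

Summing \eqref{R2} over $j$ gives the first of the identities
\begin{equation}\label{size}
\ell_a(\mu)=\ell_a(\pi)+f,\qquad |\mu|=|\pi|+2\ell_a(\pi)+f.
\end{equation}
The second follows from the first, because $|\mu|-\ell_a(\mu)=|\pi|+\ell_a(\pi)$ by \eqref{R1}.

We can now define the bijection. Put $\psi(\emptyset)=\emptyset$, and for $\lambda=((2N-1)^{f_N},\ldots,3^{f_2},1^{f_1})$ with $f_N>0$ and all $f_i\geq0$, put
\begin{equation}\label{defpsi}
\psi(\lambda)=\beta_{f_1}\beta_{f_2}\cdots\beta_{f_N}(\emptyset).
\end{equation}
Then $\psi(\alpha_f(\lambda))=\beta_f(\psi(\lambda))$ for all $\lambda\in\mathcal{O}$ and $f\geq0$.

\begin{theorem}\label{thmbij}
The map $\psi$ is a bijection from $\mathcal{O}$ to $\mathcal{D}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lembij} and Corollary \ref{cordist}, $\psi$ takes values in $\mathcal{D}$, and each $\mu\in\mathcal{D}$ equals $\beta_f(\pi)$ for exactly one pair $(\pi,f)$, in which $\pi\in\mathcal{D}$. A nonempty distinct partition has positive alternating sum, so \eqref{size} gives $|\pi|<|\mu|$ unless $(\pi,f)=(\emptyset,0)$. Undoing steps until $\emptyset$ is first reached, we see that each nonempty $\mu\in\mathcal{D}$ has exactly one expression \eqref{defpsi} with $f_N>0$.
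\end{proof}

\begin{example}\label{exa}
For $\lambda=(11^4,5^3,3,1^5)$, the frequencies $f_6,\ldots,f_1$ are $4,0,0,3,1,5$, and
\begin{align*}
\emptyset&\xrightarrow{4}(4)\xrightarrow{0}(8,4)\xrightarrow{0}(12,8)\xrightarrow{3}(16,12,3)\\
&\xrightarrow{1}(20,16,7,3)\xrightarrow{5}(24,20,13,7,3)=\psi(\lambda).
\end{align*}
In the last step $(c_3,c_2,c_1,c_0)=(5,2,0,0)$, and \eqref{F} reads
\[d_5(\mu)=\min\{5+0,3\},\quad d_3(\mu)=\min\{2+4,9\},\quad d_1(\mu)=\min\{0+4,\infty\}.\]
The parts $20$ and $7$ lie at distance $4$ from their nearest neighbours both before and after this step.
\end{example}

\section{Statistics}\label{secsta}

We compare the effects of $\alpha_f$ and $\beta_f$. Let $\chi(m)$ be $1$ for odd $m$ and $0$ for even $m$. Let $\epsilon(k,f)$ be $0$ if $k$ is even and $f=0$, and $1$ otherwise.

\begin{lemma}\label{lemodd}
If $\lambda\in\mathcal{O}$ and $\nu=\alpha_f(\lambda)$, then
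\begin{gather*}
\ell(\nu)=\ell(\lambda)+f,\qquad |\nu|=|\lambda|+2\ell(\lambda)+f,\\
o_{1,4}(\nu)=o_{3,4}(\lambda)+\chi(f),\qquad o_{3,4}(\nu)=o_{1,4}(\lambda),\\
b_o(\nu)=b_o(\lambda)+\epsilon(b_o(\lambda),f).
\end{gather*}
\end{lemma}

\begin{proof}
Only the last identity needs comment. Adding $2$ to all parts does not change their division into blocks, so it remains to place the new $1$'s. If $b_o(\lambda)$ is odd, the last block of $\lambda$ is some $(1^a)$, and it becomes the block $(3^a,1^f)$ of weight $2$. If $b_o(\lambda)$ is even, no shifted block has largest part $3$. The new $1$'s, if there are any, then form a further block of weight $1$.
\end{proof}

\begin{lemma}\label{lemdist}
If $\mu=\beta_f(\pi)$, then
\begin{gather*}
n_{o,o}(\mu)=n_{o,e}(\pi)+\chi(f),\qquad n_{o,e}(\mu)=n_{o,o}(\pi),\\
\ell(\mu)=\ell(\pi)+\epsilon(\ell(\pi),f).
\end{gather*}
\end{lemma}

\begin{proof}
Put $e_j=\chi(\mu_{2j+1}+c_j)$, so that $e_0=\chi(\mu_1)$ and $e_j=\chi(f)$ for large $j$. For $j\geq1$, equations \eqref{R1} and \eqref{R2}, read modulo $2$, give $e_{j-1}=\chi(\pi_{2j}+c_j)$. By \eqref{R3}, either $c_j=0$ or $\pi_{2j}=\mu_{2j+1}$. In both cases
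\[\chi(\mu_{2j+1})-\chi(\pi_{2j})=e_j-e_{j-1}.\]
Summing over $j\geq1$ gives the first identity. The second is immediate from \eqref{R1}.

Let $k=\ell(\pi)$. By \eqref{inter}, $\ell(\mu)$ is $k$ or $k+1$. If $k$ is odd, then $\mu_{k+1}=\pi_k>0$. If $k=2j-2$ is even, then $c_j=f$, and \eqref{F} gives $\mu_{k+1}=\min\{f,\pi_k\}$. This is positive exactly when $f>0$.
\end{proof}

\begin{theorem}\label{thmsta}
If $\pi=\psi(\lambda)$, then
\[\bigl(|\lambda|,\ell(\lambda),o_{1,4}(\lambda),o_{3,4}(\lambda),b_o(\lambda)\bigr)
=\bigl(|\pi|,\ell_a(\pi),n_{o,o}(\pi),n_{o,e}(\pi),\ell(\pi)\bigr).\]
\end{theorem}

\begin{proof}
Both vectors vanish on $\emptyset$. By Lemma \ref{lemodd}, Lemma \ref{lemdist} and \eqref{size}, the left vector changes under $\alpha_f$ by the same rule as the right vector does under $\beta_f$. The result follows by induction on the number of steps in \eqref{defpsi}.
\end{proof}

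\section{Lecture hall length}\label{seclh}

Each lecture hall inequality involves one odd indexed and one even indexed term, so the inequalities can be grouped around the terms of either kind. This gives the following variant of the formula in \cite[Theorem 4.2]{WZ}.

\begin{lemma}\label{lemlh}
Let $\pi\in\mathcal{D}$ have $k$ parts. Let $I$ consist either of all odd or of all even numbers in $\{1,\ldots,k\}$, and suppose that $I\neq\emptyset$. Then
\[\ell_h(\pi)=\max_{i\in I}\left\{\left\lceil\frac{\pi_i}{\delta_i(\pi)}\right\rceil+i-1\right\}.\]
\end{lemma}

\begin{proof}
Write $d_i=d_i(\pi)$ and $\delta_i=\delta_i(\pi)$. It suffices to show that $\pi$ is a lecture hall partition of length $N$ if and only if
\begin{equation}\label{crit}
(N+1-i)\,\delta_i\geq\pi_i\qquad\text{for all }i\in I.
\end{equation}
Either $k\in I$, where $\delta_k\leq\pi_k$, or $k-1\in I$, where $\delta_{k-1}<\pi_{k-1}$. In both cases \eqref{crit} forces $N\geq k$. So we may assume that $N\geq k$.

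The lecture hall condition now says that $(N-i)\pi_i\geq(N+1-i)\pi_{i+1}$ for $1\leq i<k$. This inequality has the two equivalent forms
\[(N+1-i)\,d_i\geq\pi_i\qquad\text{and}\qquad(N-i)\,d_i\geq\pi_{i+1}.\]
Exactly one of $i$ and $i+1$ lies in $I$. Use the first form if $i\in I$ and the second if $i+1\in I$. The resulting list is
\[(N+1-i)\,d_i\geq\pi_i\quad\text{and}\quad(N+1-i)\,d_{i-1}\geq\pi_i\qquad(i\in I),\]
except for the inequalities involving $d_0=\infty$ or $d_k=\pi_k$, which hold automatically. This is \eqref{crit}.
\end{proof}

\begin{theorem}\label{thmlh}
If $\lambda\in\mathcal{O}$ has largest part $2N-1$, then $\ell_h(\psi(\lambda))=N$.
\end{theorem}

\begin{proof}
Let $\pi\in\mathcal{D}$ be nonempty and let $\mu=\beta_f(\pi)$. For every odd $i$ we have $\mu_{i+1}=\pi_i$ and $\delta_{i+1}(\mu)=\delta_i(\pi)$, by \eqref{R1} and Lemma \ref{lemkey}. Applying Lemma \ref{lemlh} to $\pi$ with the odd indices and to $\mu$ with the even indices, we get $\ell_h(\mu)=\ell_h(\pi)+1$. The first step in \eqref{defpsi} produces $(f_N)$, whose lecture hall length is $1$, and $N-1$ further steps follow.
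\end{proof}

Theorems \ref{thmbij}, \ref{thmsta} and \ref{thmlh} together prove Theorem \ref{thmmain}.

\section{Concluding remarks}\label{seccr}

\subsection{The bijection of Wang and Zhang}

For $\lambda\in\mathcal{O}$, let $\tau(\lambda)$ be obtained by lowering one largest part of each block of weight $2$ by $2$, and deleting one part from the block of weight $1$ if there is such a block. The bijection $\varphi$ of \cite{WZ} sends $\lambda$ to the partition whose columns have lengths $b_o(\lambda),b_o(\tau(\lambda)),b_o(\tau^2(\lambda)),\ldots$. When each part $2i-1$ is renamed $i$, the map $\tau$ becomes the reduction step of Burge's correspondence \cite{Bur}, denoted $\partial$ in \cite{IKM}.

\begin{theorem}\label{thmsame}
The bijections $\psi$ and $\varphi$ coincide.
\end{theorem}

\begin{proof}
Let $\pi^-$ denote $\pi$ with its first column removed. Since $\ell(\psi(\lambda))=b_o(\lambda)$, it suffices to prove that $\psi(\tau(\lambda))=\psi(\lambda)^-$. This is trivial for $\emptyset$. We assume it for $\lambda$ and deduce it for $\alpha_f(\lambda)$.

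Put $\pi=\psi(\lambda)$, $\mu=\beta_f(\pi)$ and $k=b_o(\lambda)=\ell(\pi)$. Let $f'=f+1$ if $k$ is odd, and $f'=\max\{f-1,0\}$ if $k$ is even. The description of the blocks in the proof of Lemma \ref{lemodd} shows that $\tau(\alpha_f(\lambda))=\alpha_{f'}(\tau(\lambda))$. The image of this partition under $\psi$ is $\beta_{f'}(\pi^-)$, so we must show that $\pi^-\xrightarrow{f'}\mu^-$.

Let $s=\lfloor k/2\rfloor+1$. The carries $c_j$ of $\pi\xrightarrow{f}\mu$ with $j\geq s$ all equal $f$. Change them to $f'$ and keep the others. Equation \eqref{R1} clearly persists. In \eqref{R2}, nothing changes for $j<s$, and both sides become $f'$ for $j>s$. Consider $j=s$. If $k$ is odd, then $d_k(\pi)$ drops by $1$, $c_s$ rises by $1$, and $d_k(\mu)$ is unchanged. If $k$ is even, then $d_{k+1}(\pi)$ stays $0$, while $d_{k+1}(\mu)=\mu_{k+1}$ and $c_s$ both drop by $1$ if $f>0$ and both stay $0$ if $f=0$. So \eqref{R2} persists.

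Finally, \eqref{R3} holds for $j=0$ because $c_0=0$, and for $j\geq s$ because $\pi_{2j}=\mu_{2j+1}=0$. For $1\leq j<s$ we have $\pi_{2j}>0$, so $\pi_{2j}-\mu_{2j+1}$ is unchanged unless $\mu_{2j+1}=0$. In that case $c_j=0$ and the difference stays nonnegative.
\end{proof}

\subsection{Frequency of the largest part}

Let $\pi\in\mathcal{D}$ have $k\geq1$ parts and lecture hall length $N$. Write $d_i=d_i(\pi)$ and
\[r_i=\pi_i-(N-i)d_i=\pi_{i+1}-(N-i-1)d_i\qquad(1\leq i\leq k).\]
Among the indices $i$ with $\lceil\pi_i/d_i\rceil+i-1=N$, the first one $j$ that maximizes $r_i$ is called the lecture hall position in \cite{WZ}, and $r_\pi$ denotes the least positive residue of $\pi_j$ modulo $d_j$. The lecture hall inequalities give $r_i\leq d_i$ for all $i$. Hence the competing indices are those with $r_i>0$, and $r_\pi=\max_{1\leq i\leq k}r_i$.

The following statement is \cite[Conjecture 8.2]{WZ}.

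\begin{theorem}\label{thmconj}
If $\lambda\in\mathcal{O}$ is nonempty and $\pi=\varphi(\lambda)$, then the largest part of $\lambda$ has frequency $r_\pi$.
\end{theorem}

\begin{proof}
We claim that for every nonempty $\pi\in\mathcal{D}$, with $N=\ell_h(\pi)$ and $I$ as in Lemma \ref{lemlh},
\begin{equation}\label{eqr}
r_\pi=\max_{i\in I}\bigl\{\pi_i-(N-i)\,\delta_i(\pi)\bigr\}.
\end{equation}
The right side is positive by Lemma \ref{lemlh}. Its term of index $i$ equals $\max\{r_{i-1},r_i\}$, or $r_1$ if $i=1$. These terms account for every $r_i$ except $r_k$ when $k\notin I$. In that case $r_k$ may be ignored, since $r_k\leq0$ if $N>k$, and $r_k=r_{k-1}$ if $N=k$. This proves \eqref{eqr}.

Use \eqref{eqr} for $\pi$ with the odd indices and for $\beta_f(\pi)$ with the even indices. As in the proof of Theorem \ref{thmlh}, both $N$ and $i$ increase by $1$, while the part and its distance to the nearest neighbour are unchanged. So $\beta_f$ preserves $r_\pi$ on nonempty distinct partitions. Since $r_{(f_N)}=f_N$, the result follows from \eqref{defpsi} and Theorem \ref{thmsame}.
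\end{proof}

Consequently, Theorem \ref{thmmain} remains true with one more variable, marking the frequency of $g(\lambda)$ on the left and $r_\pi$ on the right.

\end{document}
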